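# Propagation of wave packets along breaking waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a short-wavelength linear wave packet on a large-scale solution of the KdV equation, before and after the background breaks. The initial profile may have either sign, any number of humps, and different limits at infinity. For every wave number above the trapping threshold we prove an asymptotic formula for the packet, including its amplitude and dispersive widening, which stays valid inside dispersive shocks. The limiting path is a level line of the derivative of a phase with respect to the wave number. This phase is the unique solution of a problem of potential theory posed in terms of the initial profile. The result extends the theory of Kamchatnov and Shaykin beyond the breaking time. It is illustrated by simple waves, broken pulses and the Gurevich–Pitaevskii shock.

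## I. Introduction

A short-wave packet in a slowly varying medium moves like a particle whose Hamiltonian is the local dispersion law [1]. When the medium is itself a large-scale nonlinear wave, its dynamics helps to integrate the Hamilton equations. Congy, El and Hoefer [2] solved this problem for a rarefaction wave, and Kamchatnov and Shaykin [3] for an arbitrary smooth simple wave. For the Korteweg–de Vries (KdV) equation
$$u_t+6uu_x+\varepsilon^2u_{xxx}=0, \tag{1}$$
a packet with incident wave number $k_0/\varepsilon$ has the local wave number $\sqrt{k_0^2+4u}/\varepsilon$, and its path follows by a quadrature. The method was later extended to two-component flows, where it led to the notion of asymptotic integrability [4,5].

These results are formal and require a smooth background. A pulse, however, breaks and generates dispersive shocks [6], whose wavelength is comparable with that of the packet. The theory of Ref. [3] ends when the packet meets a shock, and it does not describe the packet's widening. For the shock produced by a step, Ref. [2] replaces the oscillations by their mean, and Sec. 3.4 of Ref. [7] uses two-phase modulation theory. Both treatments are formal. The rigorous theory of small dispersion, begun by Lax and Levermore [8] and developed in Refs. [9,10], concerns the background itself. Recently Quastel and Rodriguez [11] proved weak convergence of $u$ and $u^2$ for all square-integrable data.

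In this paper we solve the packet problem for an arbitrary background at any fixed time. Theorem 1 gives the packet with an error estimate, and Theorem 2 determines its limiting path and widening from the initial profile. We do not assume the Whitham equations or a finite number of phases, and we do not modify the scattering data. The main new step is the observation that the difference between the growth rates of the Lax eigenfunction at two points of space-time has a subharmonic modulus in the whole plane of the spectral parameter.

## II. Propagation of wave packets along breaking waves

Let $u_0$ be measurable, with $-u_m\le u_0\le u_M$, $u_0=0$ for $x>0$, and $u_0=u_-$ for $x<-l$. Fix $L>l$ and $0\le\beta<1$. We solve Eq. (1) with smooth data $u_0^\varepsilon$ which obey the same bounds, equal $u_0$ for $|x|\ge L$, tend to $u_0$ almost everywhere, and satisfy $|\partial_x^ju_0^\varepsilon|\le C_j\varepsilon^{-\beta j}$. For smooth $u_0$ one takes $u_0^\varepsilon=u_0$. Corners and steps may be smoothed over a length $\varepsilon^\beta$. The solution is global and smooth, and it approaches its limits at $\pm\infty$ rapidly with all derivatives [12].

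The packet obeys the linearized equation
$$v_t+6(uv)_x+\varepsilon^2v_{xxx}=0. \tag{2}$$
All estimates below are uniform for small $\varepsilon$ and for $(x,t)$ in any fixed bounded region with $t\ge0$. The symbol $O(\varepsilon^\infty)$ means $O(\varepsilon^N)$ for every $N$.

### A. Exact relations

Equation (1) is the compatibility condition of
$$\varepsilon^2\psi_{xx}+(u+\lambda)\psi=0,\qquad \psi_t=u_x\psi+(4\lambda-2u)\psi_x. \tag{3}$$
We write $\lambda=\kappa^2=k^2/4$ and take principal roots in $\operatorname{Im}\lambda\ge0$. Let $\psi_\pm$ be the Jost solutions of (3), decaying as $x\to\pm\infty$ when $\operatorname{Im}\lambda>0$. We normalize $\psi_+=e^{i\kappa x/\varepsilon}$ for $x\ge L$, $t=0$. The function $\varphi=-(i\varepsilon/k)\,\partial_x\psi_+^2$ solves Eq. (2) [13].

The Weyl functions and the diagonal Green function,
$$M_\pm=\pm\varepsilon\,\partial_x\ln\psi_\pm,\qquad G=-\frac1{M_++M_-},$$
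map the upper half-plane into itself. Since $G$ is a constant multiple of $\psi_+\psi_-$,
$$\varepsilon\,\partial_x\ln G=M_+-M_-. \tag{4}$$
Put $w=-1/(2G)$ and $\Psi=\frac\varepsilon2\ln(\psi_+/\psi_-)+\text{const}$, with $\Psi(L,0)=i\kappa L$. Then (3) gives
$$\Psi_x=w,\qquad \Psi_t=(4\lambda-2u)w,\qquad \psi_+^2=\frac{G}{G(L,0)}\,e^{2\Psi/\varepsilon}. \tag{5}$$
The function $G$ satisfies $\varepsilon^2(2GG_{xx}-G_x^2)+4(u+\lambda)G^2=-1$. Dividing by $G^2$ and differentiating in $\lambda$, we get an identity familiar from Ref. [14]:
$$w_\lambda=G+\frac\varepsilon2\,\partial_x\big[G\,\partial_\lambda(M_+-M_-)\big]. \tag{6}$$

For real $\lambda=E>u_m$ we have $\psi_-\propto\bar\psi_++R\psi_+$, where the reflection coefficient $R(E)$ does not depend on $x$ or $t$. With $\rho=R\psi_+/\bar\psi_+$, substitution gives
$$G=\frac{i(1+\rho)}{2\operatorname{Im}M_+},\qquad |\operatorname{Im}M_+-\operatorname{Im}M_-|\le\frac{|R|}{|G|}. \tag{7}$$

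### B. The local wave number

Fix $E_1>u_m$. For $E\ge E_1$ there are no turning points at $t=0$, and
$$|R(E)|\le C_N\,\varepsilon^N(1+E)^{-N}\quad\text{for every }N. \tag{8}$$
This is the usual WKB estimate. The first $n$ terms of the WKB series solve the Riccati equation $\varepsilon M_x+M^2+u_0^\varepsilon+E=0$ with a residual $O(\varepsilon^{n(1-\beta)}E^{1-n/2})$ supported in $[-L,L]$. Variation of constants in the basis formed by $\exp(\int M\,dx/\varepsilon)$ and its conjugate bounds $R$ by the residual times $C/(\varepsilon\sqrt E)$.

The spectrum is independent of $t$ and lies in $[-u_M,\infty)$. Also $G\sim i/(2\kappa)$ as $\lambda\to-\infty$. Hence $G$ has the exponential representation [15]
$$G=\frac{i}{2\kappa}\exp\int_{-u_M}^\infty\frac{b(E)\,dE}{E-\lambda},\qquad b=\frac1\pi\arg G(E+i0)-\frac12\mathbf 1_{E>0}. \tag{9}$$
Here $|b|\le1$, and by (7), $|b|\le|R|/2$ for $E\ge E_1$. The differential equation for $G$ gives the expansion
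$$\ln(-2i\kappa G)=-\frac u{2\lambda}+\frac{2u^2+\varepsilon^2u_{xx}}{8\lambda^2}+\dots$$
Comparison with (9) yields the trace formulas
$$u=2\int b\,dE,\qquad 2u^2+\varepsilon^2u_{xx}=-8\int E\,b\,dE. \tag{10}$$
By (8) and interpolation, for all $x$ and $t$,
$$|u|+\varepsilon|u_x|+\varepsilon^2|u_{xx}|\le C. \tag{11}$$

We now split the integral in (9) at $E_1$ and write $G=(i/q)e^r$, where
$$q=k\exp\int_{-u_M}^{E_1}\frac{b\,dE}{\lambda-E},\qquad r=\int_{E_1}^\infty\frac{b\,dE}{E-\lambda}. \tag{12}$$
Let $I\subset(E_1,\infty)$ be a compact interval. The function $q$ is positive on $I$. Both $q$ and $1/q$ are holomorphic and bounded in a fixed complex neighbourhood of $I$, for all $x$ and $t$.

The same is true of $\varepsilon q_x$. Indeed, let $\mu_\pm$ be the spectral measures of $M_\pm$. Stieltjes inversion of (4) gives $\varepsilon\,\partial_x(b\,dE)=d\mu_+-d\mu_-$, while
$$\int\frac{d\mu_++d\mu_-}{1+E^2}\le\frac1{|G(i)|}\le C. \tag{13}$$

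Call a function *negligible* if its norm in $L^p(I)$ is $O(\varepsilon^\infty)$ for every finite $p$. By the M. Riesz theorem, the Cauchy transform has norm at most $Cp$ in $L^p$ for $p\ge2$. Thus $\|r^n\|_p\le(Cnp\gamma)^n$, where $\gamma=O(\varepsilon^\infty)$ is the sum of the $L^2$ and $L^\infty$ norms of $b$ on $(E_1,\infty)$. Summing the exponential series, we see that $e^{\pm r}-1$ is negligible.

Next, $\varepsilon r_x$ is the Cauchy transform of $(\operatorname{Im}M_+-\operatorname{Im}M_-)/\pi$ restricted to $(E_1,\infty)$. By (7), the contribution of an interval slightly larger than $I$ is negligible, because $1/G$ is bounded in $L^p$ there. The remaining contribution is $O(\varepsilon^\infty)$ by (8), (13) and the inequality $1/|G|\le2\operatorname{Im}(-1/G)$.

Define the phase
$$\theta^\varepsilon(x,t;k)=kL+\int_0^t\big[(k^2-2u)q\big]_{x=L}\,dt'+\int_L^xq(x',t)\,dx'. \tag{14}$$
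By (5), $\Psi-i\theta^\varepsilon/2$ is negligible. On $I$ the modulus $|e^{2\Psi/\varepsilon}|=|1+\rho(L,0)|/|1+\rho|$ is bounded, and $G(L,0)=i[1+\rho(L,0)]/k$. Therefore $\psi_+^2-(k/q)e^{i\theta^\varepsilon/\varepsilon}$ is negligible. Since $\varphi=-2iM_+\psi_+^2/k$ and $M_+=w+\frac\varepsilon2\partial_x\ln G$, we arrive at
$$\varphi=\Big(1+\frac{i\varepsilon q_x}{q^2}\Big)e^{i\theta^\varepsilon/\varepsilon}+\text{negligible}. \tag{15}$$
So $q$ is the local wave number. It may oscillate rapidly in $x$ and $t$, but all its derivatives in $k$ stay bounded.

We need one more property of the phase. At $\lambda=E+i\varepsilon$, $E\in I$, the functions $r$, $r_\lambda$ and $\varepsilon r_{x\lambda}$ are $O(\varepsilon^\infty)$, since their densities are $O(\varepsilon^\infty)$ in $L^1$. In particular, the bracket in (6) is bounded there. We integrate (6) in $x$, replace $G$ by $i/q$, and return to the real axis at the cost $O(\varepsilon)$. This gives
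$$\theta_k^\varepsilon(x_2,t)-\theta_k^\varepsilon(x_1,t)=\int_{x_1}^{x_2}\frac kq\,dx+O(\varepsilon). \tag{16}$$

### C. The envelope of the packet

Take $k_0>2\sqrt{u_m}$ and choose $E_1$ and $I$ so that $k_0^2/4$ is interior to $I$. Let $\chi(k)$ be a smooth cutoff, equal to one near $k_0$ and supported where $k>0$ and $k^2/4\in I$. Let $A_0(z)=\int\hat A(s)e^{isz}ds$ be a Schwartz function, and let the width satisfy $\varepsilon^{1/2}\le d\le1$. The superposition
$$v=\int\hat A(s)\,e^{-isx_0/d}\,\chi(k)\,\varphi(x,t;k)\,ds,\qquad k=k_0+\frac{\varepsilon s}d, \tag{17}$$
is an exact solution of Eq. (2). At $t=0$ and $x\ge L$ it equals the ordinary packet $A_0((x-x_0)/d)\,e^{ik_0x/\varepsilon}$ up to $O(\varepsilon^\infty)$.

Substitute (15) into (17) and expand about $k_0$. The negligible term and the cutoff contribute $O(\varepsilon^\infty)$. Freezing the prefactor costs $O(\varepsilon|s|/d)$. Dropping the cubic remainder of the phase costs $O(\varepsilon^2|s|^3/d^3)=O(\varepsilon|s|^3/d)$. Both errors are integrable against $\hat A$, and we obtain the following result.

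**Theorem 1.** *For every $k_0>2\sqrt{u_m}$, uniformly in bounded regions of $(x,t)$,*
$$v=\Big(1+\frac{i\varepsilon q_x}{q^2}\Big)e^{i\theta^\varepsilon/\varepsilon}\,A\Big(\frac{\theta^\varepsilon_k-x_0}d,\ \frac{\varepsilon\theta^\varepsilon_{kk}}{d^2}\Big)+O\Big(\frac\varepsilon d\Big), \tag{18}$$
*where $q$, $\theta^\varepsilon$ and their derivatives are taken at $k=k_0$, and*
$$A(z,\tau)=\int\hat A(s)\,e^{isz+i\tau s^2/2}\,ds.$$

The modulus of the first factor lies between $1$ and a constant. By (16), the equation $\theta^\varepsilon_k=x_0$ has a root $X^\varepsilon(t)$, unique up to $O(\varepsilon)$. The leading term decays faster than any power of $|x-X^\varepsilon|/d$. Thus shocks modulate the packet but do not destroy it. For $A_0=e^{-z^2/2}$, the height of the envelope is multiplied by $(1+\tau^2)^{-1/4}$, and its width in the variable $\theta_k^\varepsilon$ becomes $d\sqrt{1+\tau^2}$.

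### D. The limiting phase and the law of motion

It remains to express the limit of $\theta^\varepsilon$ through $u_0$. For $y\in\mathbb R$ put
$$\Phi_y(\lambda)=i\kappa y-i\int_y^\infty\big(\sqrt{\lambda+u_0}-\kappa\big)\,dy',\qquad h_y=\operatorname{Re}\Phi_y. \tag{19}$$
Real parts are always extended to the lower half-plane by $h(\bar\lambda)=h(\lambda)$. For given $(x,t)$ we seek a function $\Phi$, holomorphic in $\operatorname{Im}\lambda>0$, such that

- **(a)** $\Phi=i\kappa x+4i\kappa^3t+O(1/|\kappa|)$ as $|\lambda|\to\infty$;
- **(b)** $h=\operatorname{Re}\Phi$ extends continuously to $\mathbb C$;
- **(c)** $|h-h_y|$ is subharmonic in $\mathbb C$ for every $y$.

The comparison with a whole family of known states in (c) resembles Kruzhkov's entropy condition [16].

*Uniqueness.* For real $E$, the number $h_y(E)$ is continuous and nonincreasing in $y$. It is unbounded below if $E<0$, and constant for $y\ge L$ otherwise. It is unbounded above if $E<-u_-$, and constant for $y\le-L$ otherwise.

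We claim that $h(E)$ is one of these values. If it lay below all of them, then by continuity $h<h_L$ on some interval of the positive half-axis. By (c), $h_y-h$ would be subharmonic near this interval for every $y\ge L$. But
$$\nabla^2(h_y-h)=\nabla^2(h_L-h)-(y-L)E^{-1/2}\,\delta(\operatorname{Im}\lambda),$$
which cannot remain nonnegative as $y\to\infty$. The opposite case is excluded in the same way, with $y\to-\infty$.

Now let $h$ and $\tilde h$ correspond to two solutions, and let $h(E)>\tilde h(E)$ at a real point. By the claim, there is $y$ with $h(E)>h_y(E)>\tilde h(E)$. Near $E$ the function
$$h-\tilde h=|h-h_y|+|\tilde h-h_y|$$
is then subharmonic. Off the axis $h-\tilde h$ is harmonic. Hence $\max(h-\tilde h,0)$ is subharmonic in $\mathbb C$. It vanishes at infinity by (a), so it is zero. By symmetry $h=\tilde h$, and (a) gives $\Phi=\tilde\Phi$.

*Compactness and condition (a).* By (9), $G$ and $1/G$ are bounded on compact subsets of $\operatorname{Im}\lambda>0$. By (5) and (11), $\Psi$ is uniformly Lipschitz in $(x,t)$ there. So every sequence $\varepsilon\to0$ has a subsequence along which $\Psi$ converges locally uniformly to some $\Phi(x,t;\lambda)$. Since $r\to0$ off the axis, $i\theta^\varepsilon/2$ has the same limit.

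For large $|\lambda|$, Eqs. (10) and (12) give
$$q=k\Big[1+\frac{u+O(\varepsilon^\infty)}{2\lambda}+O(\lambda^{-2})\Big].$$
Substituting this into (14) and letting $\varepsilon\to0$ proves (a).

At $t=0$, $G$ is the Green function at $\sigma=0$ of the operator $-\partial_\sigma^2-u_0^\varepsilon(x+\varepsilon\sigma)$. For almost every $x$ this bounded potential tends to the constant $u_0(x)$, locally uniformly in $\sigma$, because $\beta<1$. The resolvent identity gives $G\to i/(2\sqrt{\lambda+u_0(x)})$. Therefore $\Phi(y,0;\lambda)=\Phi_y(\lambda)$.

*Conditions (b) and (c).* Let $D(\lambda)$ be the value at $(x,t)$ of the solution of (3) that has $\psi=0$ and $\varepsilon\psi_x=1$ at $(y,0)$. This function is entire in $\lambda$ and real on the real axis. By (11), the first-order system for $(\psi,\varepsilon\psi_x)$ has coefficients $O(1/\varepsilon)$ in both $x$ and $t$. Hence the subharmonic functions $\varepsilon\ln|D|$ are locally uniformly bounded above. Expanding the solution in $\psi_\pm$, we find
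$$D^2=4\,G(x,t)\,G(y,0)\,\sinh^2\frac{\Psi(x,t)-\Psi(y,0)}\varepsilon. \tag{20}$$
Consequently $\varepsilon\ln|D|\to|h-h_y|$ at every nonreal point where $h\ne h_y$.

A sequence of subharmonic functions that is locally bounded above, and does not tend to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function [17]. So there is a subharmonic function $W_y$ on $\mathbb C$ equal to $|h-h_y|$ almost everywhere. If $h\equiv h_y$, we take $W_y=0$.

To prove continuity, let $\lambda=E+i\delta$ with $\delta>0$ and $|\lambda|<\Lambda$. Equations (3) give
$$Q:=\int_x^\infty|\psi_+|^2dx'=\frac\varepsilon\delta\,|\psi_+|^2\operatorname{Im}M_+,\qquad Q_t=-(8E+2u)|\psi_+|^2-4|\varepsilon\partial_x\psi_+|^2.$$
On an interval of length $\varepsilon$, the Schrödinger equation and (11) bound $\int|\varepsilon\partial_x\psi_+|^2$ by a constant times $\int|\psi_+|^2$. Hence $J=\int_x^{x+\varepsilon}Q\,dx'$ satisfies $|J_t|\le-cJ_x$ with $c=c(\Lambda)$, and
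$$J(x+ct,0)\le J(x,t)\le J(x-ct,0).$$
For fixed $\lambda$ we have $\frac\varepsilon2\ln J\to h$. This follows from (5), the lower bound $Q\ge\int_x^{x+\varepsilon}|\psi_+|^2$, and the upper bound $\operatorname{Im}M_+\le1/|G|$. Thus $h_{x+ct}\le h\le h_{x-ct}$ at the nonreal points of the disc $|\lambda|<\Lambda$. It follows that in this disc
$$W_{x+ct}+W_{x-ct}=h_{x-ct}-h_{x+ct}. \tag{21}$$
The equality holds almost everywhere, and therefore everywhere, since a subharmonic function is the limit of its averages over small discs.

Two upper semicontinuous functions with a continuous sum are both continuous. So $h=h_{x+ct}+W_{x+ct}$ is continuous in the disc, and $\Lambda$ is arbitrary. This proves (b). Averaging again gives $W_y=|h-h_y|$ everywhere, which is (c).

*Passage to real wave numbers.* By uniqueness, the whole family $\Psi$ converges. The functions $\theta^\varepsilon$ are bounded and holomorphic near $I$, so by Vitali's theorem they converge there with all derivatives in $k$. The increments of the limit in $x$ and $t$ are limits of integrals of the bounded holomorphic functions $q$ and $(k^2-2u)q$. Hence the limit and its $k$-derivatives are Lipschitz in $(x,t)$. By (16), its first $k$-derivative increases in $x$ with a slope between two positive constants. We have proved the following.

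**Theorem 2.** *For every $x$ and $t\ge0$, problem (a)–(c) has exactly one solution $\Phi$. It continues analytically through $\lambda>u_m$. For $k>2\sqrt{u_m}$, the phase $\theta^\varepsilon$ converges locally uniformly, with all derivatives in $k$, to $\theta=2\operatorname{Im}\Phi(x,t;k^2/4)$. The equation*
$$\theta_k(X,t;k_0)=x_0 \tag{22}$$
*defines a unique Lipschitz path $X(t)$ for all $t\ge0$. The centre $X^\varepsilon(t)$ of the packet (18) converges to $X(t)$, and its widening parameter is $\tau=(\varepsilon/d^2)\,[\theta_{kk}(X,t;k_0)+o(1)]$.*

The mean wave number $\bar k=\theta_x$ is the weak limit of $q$. Convergence of the coefficients of $q$ at infinity shows that the weak limits $\bar u$ and $\overline{u^2}$ exist, as is known for decaying data [11]. Equations (10) and (12) then give, for large $k_0$,
$$\bar k^2=k_0^2+4\bar u-\frac{4\big(\overline{u^2}-\bar u^2\big)}{k_0^2}+O(k_0^{-4}). \tag{23}$$
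So in a shock the relation $k^2=k_0^2+4u$ fails even if $k$ and $u$ are replaced by their means.

## III. Examples

By uniqueness, it is enough to exhibit $\Phi$ and check (a)–(c). In the examples below $H=h-h_y$ is continuous, and $\nabla^2H=\nu(E)\,\delta(\operatorname{Im}\lambda)$ with the locally integrable density
$$\nu=-2\operatorname{Im}\partial_\lambda(\Phi-\Phi_y)\big|_{E+i0}.$$
Then (c) holds if $H\nu\ge0$ almost everywhere on the real axis. Indeed, $|H|$ is subharmonic where $H\ne0$, and the sub-mean inequality is trivial at the zeros of $H$. For a single positive hump these sign conditions play the role of the Lax–Levermore variational conditions [8].

### A. Propagation of a wave packet along a simple wave

Let $x=y_*+6u_*t$ with $u_*=u_0(y_*)$, and try
$$\Phi=\Phi_{y_*}+4it(\lambda+u_*)^{3/2}. \tag{24}$$
Conditions (a) and (b) hold. Write $s_\pm=\max(\pm s,0)$, with $s_+^{-1/2}=0$ for $s\le0$. Then
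$$H=\int_{y_*}^y(E+u_0)_-^{1/2}dy'+4t(E+u_*)_-^{3/2},\qquad \nu=\int_{y_*}^y(E+u_0)_+^{-1/2}dy'-12t(E+u_*)_+^{1/2}. \tag{25}$$
The inequality $H\nu\ge0$ is automatic except in two cases:

- (i) $y>y_*$ and $E>-u_*$;
- (ii) $y<y_*$ and $E<-u_*$.

Suppose that $u_0$ is absolutely continuous and $u_0'\ge-1/(6t)$, that is, the wave has not yet broken.

In case (i), $H\ge0$, and $H>0$ only if $E+u_0$ vanishes somewhere in $(y_*,y)$. Integrate the inequality $-u_0'(E+u_0)^{-1/2}\le(E+u_0)^{-1/2}/(6t)$ from $y_*$ to the first zero. This gives $\nu\ge0$.

In case (ii), $\nu\le0$, and $\nu<0$ only if $E+u_0$ vanishes somewhere in $(y,y_*)$. Integrate $-u_0'|E+u_0|^{1/2}\le|E+u_0|^{1/2}/(6t)$ from the last zero to $y_*$. This gives $H\le0$.

Thus (24) is the solution. With $k(y)=\sqrt{k_0^2+4u_0(y)}$ and $x_0\ge0$, Eq. (22) becomes
$$t=\frac1{3k(y_*)}\int_{y_*}^{x_0}\frac{dy}{k(y)},\qquad X=y_*+6u_0(y_*)\,t. \tag{26}$$
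This is the law of motion of Ref. [3], now with a proof. The widening, which was not described there, is given by
$$\theta_{kk}=3t\Big[k(y_*)+\frac{k_0^2}{k(y_*)}\Big]-4\int_{y_*}^\infty\frac{u_0(y)}{k(y)^3}\,dy. \tag{27}$$

### B. Propagation of a wave packet through a broken pulse

For any admissible profile, formula (24) holds at all times in two outer regions.

If $x\ge4u_Mt$, take $y_*=x$ and $u_*=0$. In case (i), $H=0$. In case (ii), $\nu\neq0$ requires $y<0$ and $E>-u_M$, and then $H\le-x|E|^{1/2}+4t|E|^{3/2}\le0$.

If $x\le-l-(12u_m+6u_-)t$, take $u_*=u_-$ and $y_*=x-6u_-t$. In case (ii), $\nu=0$. In case (i), $H>0$ requires $y>-l$ and $E<u_m$, and then
$$\nu\ge\frac{-l-y_*}{\sqrt{E+u_-}}-12t\sqrt{E+u_-}\ge0.$$

For a localized pulse, $u_-=0$, Eq. (22) therefore gives
$$X(t)=x_0-3k_0^2t-\Delta,\qquad \Delta=\int_{-l}^0\Big(1-\frac{k_0}{\sqrt{k_0^2+4u_0(y)}}\Big)dy, \tag{28}$$
for all $t\ge\max\{0,(x_0+l-\Delta)/(3k_0^2-12u_m)\}$. Every packet with $k_0>2\sqrt{u_m}$ thus emerges in a finite time, however many shocks it has crossed. Its shift is the one expected from the WKB phase of the transmission coefficient.

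For the negative pulse $u_0=-4u_m(x/l+\sqrt{-x/l})$ of Ref. [3], the substitution $y=-ls^2$ gives
$$\Delta=l\Big(1-\frac{k_0}{4\sqrt{u_m}}\ln\frac{k_0+2\sqrt{u_m}}{k_0-2\sqrt{u_m}}\Big).$$
In Ref. [3] this was derived for $k_0\gtrsim2.399\sqrt{u_m}$, when the packet escapes before breaking. We see that it holds down to the trapping threshold $2\sqrt{u_m}$.

### C. Propagation of a wave packet along a dispersive shock wave

Let $u_0=u_->0$ for $x<0$, so that $l=u_m=0$ and $u_M=u_-$. The preceding subsection covers $x\ge4u_-t$ and $x\le-6u_-t$. Between these lines we take, with $0<m<1$,
$$\Phi=6it\int_{-u_-}^\lambda\frac{(\mu-\lambda_0)\sqrt{\mu+mu_-}}{\sqrt\mu\,\sqrt{\mu+u_-}}\,d\mu. \tag{29}$$
The point $\lambda_0\in(-mu_-,0)$ is chosen so that the integral over $(-mu_-,0)$ vanishes. Then $\Phi$ is real for $\lambda<-u_-$ and imaginary for $\lambda>0$, so its expansion at infinity has no constant term.

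Condition (a) reduces to $x/t=-6u_-(1-m)-12\lambda_0$. Evaluating $\lambda_0$ by the substitution $\mu=-mu_-\sin^2\phi$, we obtain
$$\frac xt=V(m)=2u_-\Big[1+m-\frac{2m(1-m)\mathbf K}{\mathbf E-(1-m)\mathbf K}\Big], \tag{30}$$
where $\mathbf K(m)$ and $\mathbf E(m)$ are the complete elliptic integrals. This is the Gurevich–Pitaevskii law [6], and $V$ takes all values between $-6u_-$ and $4u_-$.

To check (c), note that $H=0$ for $E>0$ and $\nu=0$ for $E<-u_-$. On $(-u_-,0)$ write $\nu=n-n_y$, where $n$ and $n_y$ are the densities of $\Phi$ and $\Phi_y$. There $h,h_y\le0$, $n,n_y\ge0$, and $hn=h_yn_y=0$. Hence $H\nu=-hn_y-h_yn\ge0$.

Put $U(m)=-12\lambda_0=V(m)+6u_-(1-m)$. For $x_0>0$, Eq. (22) gives the path inside the shock:
$$t=\frac{x_0}{3k_0^2+U(m)}\sqrt{\frac{k_0^2+4u_-}{k_0^2+4mu_-}},\qquad X=V(m)\,t. \tag{31}$$
Along this path
$$\theta_{kk}=k_0x_0\Big[\frac6{3k_0^2+U(m)}+\frac1{k_0^2+4mu_-}-\frac1{k_0^2+4u_-}\Big]. \tag{32}$$
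The packet enters at the soliton edge, $m=1$, at $t=x_0/(3k_0^2+4u_-)$. It leaves at the harmonic edge, $m=0$, at $t=x_0\sqrt{k_0^2+4u_-}/(3k_0^3)$. This is the configuration studied formally in Refs. [2,7], so for this example our contribution is the proof and the description of the envelope.

## IV. Conclusion

We have shown that a KdV wave packet above the trapping threshold keeps the form (18) through any number of wave breakings. Its limiting path and widening are fixed by the initial profile through problem (a)–(c). Before breaking, this problem reproduces the law of motion of Ref. [3]. After breaking, it has a unique solution at every point, whatever the structure of the oscillations.

The results have three limitations. The proof uses the Lax pair, whereas the formal theory for smooth backgrounds applies to general dispersion laws. Trapped packets, $k_0\le2\sqrt{u_m}$, are not treated, although this excludes nothing when $u_0\ge0$. Finally, we have no rate for the convergence $\theta^\varepsilon\to\theta$, so the carrier phase in (18) and the position of the centre to within the width $d$ are expressed through $\theta^\varepsilon$ rather than its limit.
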